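# Sharp Rellich inequalities on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Rellich's inequality holds on $\mathbb Z^d$ with its sharp Euclidean constant $d^2(d-4)^2/16$ for $5\le d\le 8$, and that it fails with this constant for every $d\ge 9$. We also find the sharp third-order constants for $d=7,8$. With the known first-order case, this determines the lattice Hardy constants of every order $\ell<d/2$ for $d\le8$. In high dimension we give an asymptotic formula for the sharp constant that is uniform over all orders $\ell<d/2$.

## 1. Introduction

Let $Lu(x)=\sum_{y\sim x}(u(x)-u(y))$ be the Laplacian on $\mathbb Z^d$. Let $\mathcal D$ be the space of finitely supported functions with $u(0)=0$; it suffices to consider real functions. For integers $1\le \ell<d/2$ put

$$
\mathcal C_\ell(d)=\inf_{0\ne u\in\mathcal D}\frac{\langle u,L^\ell u\rangle}{\sum_{x\neq0}u(x)^2|x|^{-2\ell}},
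\qquad
H_\ell(d)=\prod_{j=0}^{\ell-1}\Big(\frac d2-\ell+2j\Big)^2 .
$$

The number $H_\ell(d)$ is the sharp constant on $C_c^\infty(\mathbb R^d\setminus\{0\})$ [3, 13]. Testing with $u(x)=\varphi(x/R)$ and letting $R\to\infty$ gives $\mathcal C_\ell(d)\le H_\ell(d)$.

**Previous results.** For fixed $\ell$, Gupta [5] showed that $\mathcal C_\ell(d)$ has order $d^\ell$. Gupta [6] and Huang–Ye [7] proved that $\mathcal C_\ell(d)\sim(2d)^\ell$ as $d\to\infty$. Lizama [11] found the next two terms, again for fixed $\ell$.

Exact values are known at first order:

$$\mathcal C_1(d)=(d-2)^2/4\iff 3\le d\le8. \tag{1}$$

Lizama [10] treated $d=3,4$ and $d\ge9$. Alpay treated $d=3$ independently, and $5\le d\le 8$ in [1, Theorem 2.1].

Rellich inequalities on general graphs were obtained in [9]. To my knowledge, however, no value of $\mathcal C_\ell(d)$ with $2\le\ell<d/2$ was known. One obstacle is that $L^\ell$ is not a Markov generator for $\ell\geq2$.

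**New results.**

**Theorem 1.** Let $d\ge5$. Then

$$\mathcal C_2(d)=\frac{d^2(d-4)^2}{16}\iff d\le 8 .$$

The infimum is attained in the completion of $\mathcal D$ for the norm $\|Lu\|_2$ if and only if $d\ge9$.

**Theorem 2.** We have $\mathcal C_3(7)=2025/64$ and $\mathcal C_3(8)=225$. Hence $\mathcal C_\ell(d)=H_\ell(d)$ for every $\ell<d/2$ when $3\le d\le8$. When $d\ge20$, equality holds for no $\ell<d/2$.

For the third result, let $\sigma(\xi)=2\sum_j(1-\cos\xi_j)$ be the symbol of $L$. With normalized measure on $\mathbb T^d$, put

$$G_j=\int_{\mathbb T^d}\sigma^{-j},\qquad \Lambda_\ell(d)=\frac{2d\,G_\ell}{G_\ell G_{\ell-2}-G_{\ell-1}^2}.$$

**Theorem 3.** There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and all $1\le\ell<d/2$,

$$\frac{\Lambda_\ell(d)}{1+(2/3)^\ell}\le \mathcal C_\ell(d)\le\Lambda_\ell(d).$$

As $d\to\infty$, $\mathcal C_\ell(d)/\Lambda_\ell(d)\to1$ uniformly in $\ell<d/2$. If $\ell/\sqrt d\to\tau\in[0,\infty]$, then $\mathcal C_\ell(d)/(2d)^\ell\to e^{-\tau^2/4}$.

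Thus the law $(2d)^\ell$ of [6, 7] holds exactly when $\ell=o(\sqrt d)$. These theorems leave the equality $\mathcal C_\ell=H_\ell$ undecided only in the finite range $9\le d\le19$, $3\le\ell<d/2$.

**Method.** We reduce the lower bounds to first-order forms by a multiplier argument, as in the Euclidean theory [3]. We then use rational reciprocal edge fields of the type introduced by Alpay [1]. Our fields are tuned so that the quartic Taylor term, which carries the leading lattice anisotropy, vanishes. One application of Cauchy–Schwarz then controls the remainder.

For $d=9,10$ we use a second-order analogue of Lizama's total critical defect [12]. Its tail is estimated with Deligne's bound.

**Notation.** Write $k=k_x=|x|^2$, $S_j=\{x:k_x=j\}$ and $r_d(j)=|S_j|$. The *type* of $x$ lists its nonzero $|x_i|$; for example, $(2,1^2)$ means one entry $\pm2$ and two entries $\pm1$. The two tables below record finite evaluations of explicit formulas.

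## 2. The sharp inequalities for $d\le8$

We treat six cases: $m=1$ with $5\le d\le8$, and $m=2$ with $d=7,8$. Put

$$c=\frac{(d-2)^2}4-m^2.$$

Then $H_2=c^2$ when $m=1$, and $H_3=H_1c^2$ when $m=2$.

Let $V>0$ on $\mathbb Z^d\setminus\{0\}$ and let $u\in\mathcal D$. Summing over unoriented edges that avoid the origin,

$$\langle Lu,Vu\rangle=2d\sum_x V_xu_x^2-\sum_{\{x,y\}}(V_x+V_y)u_xu_y. \tag{2}$$

For positive numbers $\theta_{xy},\theta_{yx}$, the arithmetic–geometric mean inequality gives

$$(V_x+V_y)u_xu_y\le\theta_{xy}V_xu_x^2+\theta_{yx}V_yu_y^2
\quad\text{if}\quad \theta_{xy}\theta_{yx}=\frac{(V_x+V_y)^2}{4V_xV_y}. \tag{3}$$

### 2.1. The field away from the origin

Let $\beta=(d-2+2m)/4$, and define constants as follows.

| | $b$ | $a_2$ | $a_3$ |
|---|---|---|---|
| $m=1$ | $\beta(\beta+1)/2$ | $2\beta^2$ | $\beta^2(\beta+1)$ |
| $m=2$ | $\frac{(\beta+1)(\beta^2+1)}{2\beta+1}$ | $2(\beta^2-\beta+1)$ | $\frac{2\beta^2(\beta^2+1)}{2\beta+1}$ |

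For $t>0$ set

$$\Theta(t)=\frac{1+t^m}{2}\cdot\frac{1-\beta v+bv^2}{1+\beta v+bv^2},\qquad v=\frac{t-1}{t+1}.$$

Since $4b>\beta^2$, both quadratics are positive. Replacing $t$ by $1/t$ changes the sign of $v$. Hence $\theta_{xy}=\Theta(k_y/k_x)$ satisfies the condition in (3) for $V=k^{-m}$.

Put $p=\beta+2$, $q=1+\beta+b$ and $h=(t-1)/2$, and let

$$D(h)=1+ph+qh^2=(1+h)^2(1+\beta v+bv^2).$$

Multiplying through by $D$ verifies the identity

$$1-\Theta(t)=\frac{d-2}{2}h-a_2h^2+a_3h^3-qa_3\frac{h^5}{D(h)}. \tag{4}$$

The value of $b$ was chosen to remove the term $h^4$.

**Lemma 4.** Let $\Sigma_0(x)=k\sum_{y\sim x}(1-\Theta(k_y/k))$ and $\mu=12-2da_2/a_3$. If $k\ge2$ and $q\le 28k^2$, then

$$\Sigma_0(x)\ge c+\frac{a_3}{4k^2}\Big[\mu k+d-\frac{q(100k+7d)}{8(pk+q)}\Big]. \tag{5}$$

*Proof.* At the neighbours of $x$ we have $h=(1\pm2x_j)/(2k)$. Therefore

$$\sum h=\frac dk,\qquad\sum h^2=\frac{2d+8k}{4k^2},\qquad\sum h^3=\frac{2d+24k}{8k^3}.$$

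Since $d(d-2)/2-2a_2=c$, identity (4) gives

$$\Sigma_0=c+\frac{a_3(\mu k+d)}{4k^2}-qa_3k\sum\frac{h^5}{D(h)}.$$

It remains to prove, for $n=|x_j|$ and $h_\pm=(1\pm2n)/(2k)$, that

$$\frac{h_+^5}{D(h_+)}+\frac{h_-^5}{D(h_-)}\le\frac{100n^2+7}{32k^3(pk+q)}. \tag{6}$$

For $n=0$ this says $2(pk+q)\le7(k^2+pk/2+q/4)$, which holds by assumption.

For $n\ge1$ we have $h_-<0$ and $D(h_+)-D(h_-)=2n(pk+q)/k^2>0$. By Cauchy–Schwarz,

$$\frac{h_+^5}{D(h_+)}\le\frac{|h_-|^5}{D(h_-)}+\frac{(h_+^{5/2}-|h_-|^{5/2})^2}{D(h_+)-D(h_-)}.$$

Put $M=2n$. Bernoulli's inequality gives $(1-M^{-2})^{5/2}\ge(1-M^{-2})(1-\frac32M^{-2})$, and so

$$\big((M+1)^{5/2}-(M-1)^{5/2}\big)^2\le25M^3+7M.$$

This proves (6). ∎

In our six cases $q<8$ and $\mu>0$. Multiplying the bracket in (5) by $pk+q$ shows that it is positive whenever

$$k\ge\kappa:=\frac{(25/2-\mu)q-dp}{\mu p}.$$

The values of $\lceil\kappa\rceil$ are listed in Table 1.

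### 2.2. The field near the origin

Take $V=k^{-m}$ for $k\ge2$ and $V=\lambda$ on $S_1$, where $\lambda=3/4$ if $m=1$ and $\lambda=1/2$ if $m=2$. Keep $\theta_{xy}=\Theta(k_y/k_x)$, with two exceptions:

- For $j=2,3,4$, if $x$ has type $(1^j)$ and $y$ has type $(1^{j-1})$, put $\theta_{xy}=A_j$. For $j=3,4$, determine $\theta_{yx}$ from the condition in (3).
- If $y\in S_1$ and $x=2y$, put $\theta_{xy}=B$.

For $k\ge2$ let

$$\Sigma(x)=k\Big(2d-\sum_{y\sim x}\theta_{xy}\Big).$$

Then $\Sigma=\Sigma_0$ for $k\ge5$. Table 1 covers every type with $2\le k\le4$ or $5\le k<\kappa$. In evaluating it, note that a point of type $(1^j)$ has $j$ neighbours in $S_{j-1}$, $2(d-j)$ in $S_{j+1}$, and $j$ in $S_{j+3}$.

**Table 1.** The parameters are exact. The values of $\Sigma$, and of the quantity $J(1)$ defined below, are rational numbers rounded down.

| $(m,d)$ | (1,5) | (1,6) | (1,7) | (1,8) | (2,7) | (2,8) |
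|---|---|---|---|---|---|---|
| $c$ | 1.25 | 3 | 5.25 | 8 | 2.25 | 5 |
| $\lceil\kappa\rceil$ | 2 | 3 | 5 | 7 | 4 | 6 |
| $A_2$ | 1.6 | 1.75 | 1.75 | 1.74 | 1.9 | 1.82 |
| $A_3$ | 1.35 | 1.5 | 1.55 | 5/3 | 1.67 | 1.75 |
| $A_4$ | 1.25 | 1.35 | 1.4 | 1.5 | 1.46 | 1.55 |
| $B$ | 2 | 2 | 2 | 3 | 3 | 3.5 |
| $\Sigma(1^2)$ | 1.52 | 3.41 | 5.34 | 8.02 | 2.50 | 5.03 |
| $\Sigma(1^3)$ | 1.70 | 3.29 | 5.56 | 8.08 | 2.34 | 5.03 |
| $\Sigma(1^4)$ | 1.53 | 3.06 | 5.85 | 8.27 | 2.48 | 5.02 |
| $\Sigma(2)$ | 1.84 | 5.15 | 8.96 | 9.25 | 2.89 | 5.10 |
| $\Sigma(1^5)$ | | | | 8.17 | | 5.36 |
| $\Sigma(2,1)$ | | | | 9.48 | | 7.75 |
| $\Sigma(1^6)$ | | | | 8.27 | | |
| $\Sigma(2,1^2)$ | | | | 8.63 | | |
| $J(1)$ | 3.09 | 4.03 | 4.64 | 5.38 | 3.02 | 3.31 |

For example, when $(m,d)=(1,8)$,

$$\Theta(t)=\frac{(1+t)(t^2-2t+3)}{2(3t^2-2t+1)},\qquad
\Sigma(1^3)=3\Big(16-3\cdot\frac53-10\cdot\frac{49}{72}-3\cdot\frac12\Big)=\frac{97}{12}.$$

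Lemma 4 and the table give

$$\Sigma(x)>c\qquad\text{whenever }k\ge2. \tag{7}$$

We estimate the edges meeting $S_1$ together. Write $N=\sum_{S_1}u^2$ and

$$(Lu(0))^2=\Big(\sum_{S_1}u\Big)^2=2d\zeta N,\qquad 0\le\zeta\le1.$$

If $x\in S_2$ has neighbours $y,y'\in S_1$, then

$$(\lambda+2^{-m})u_x(u_y+u_{y'})\le2A_2V_xu_x^2+\frac{2^m(\lambda+2^{-m})^2}{8A_2}(u_y+u_{y'})^2.$$

By Cauchy–Schwarz,

$$\sum_{x\in S_2}(u_y+u_{y'})^2=(2d-2)N+2d\zeta N-\sum_j(u_{e_j}+u_{-e_j})^2\le(2d-2)(1+\zeta)N.$$

Applying (3) to all other edges in (2) yields

$$\langle Lu,Vu\rangle\ge J(\zeta)N+\sum_{k_x\ge2}\Sigma(x)\,k^{-m-1}u_x^2, \tag{8}$$

where

$$J(\zeta)=2d\lambda-\frac{4^{m-1}(\lambda+4^{-m})^2}{B}-\frac{2^{m-2}(\lambda+2^{-m})^2(d-1)(1+\zeta)}{A_2}.$$

### 2.3. Order two

Take $m=1$. Off the origin, use $(Lu)^2\ge2cVu\,Lu-c^2V^2u^2$. By (8),

$$\|Lu\|_2^2\ge\Big(2d\zeta+2cJ(\zeta)-\frac9{16}c^2\Big)N+\sum_{k_x\ge2}(2c\Sigma-c^2)\frac{u^2}{k^2}.$$

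By (7), $2c\Sigma-c^2>c^2$. The coefficient of $N$ exceeds $c^2$ provided that

$$J(\zeta)+d\zeta/c>25c/32.$$

For $d\le7$ this follows from $J(\zeta)\ge J(1)>25c/32$. For $d=8$ the function $J(\zeta)+\zeta$ is decreasing, so it is at least $6.38>6.25$.

Thus $\mathcal C_2(d)=H_2(d)$ for $5\le d\le8$. The remainder weight is strictly positive at every $x\ne0$. By Fatou's lemma it persists in the completion, so there is no optimizer.

### 2.4. Order three

Take $m=2$ and $w=Lu$, so that $\langle u,L^3u\rangle=\sum_{\{x,y\}}(w_x-w_y)^2$, the sum now being over all edges. Discard the edges at the origin and apply (1) to $w\mathbf 1_{x\ne0}$. This gives

$$\langle u,L^3u\rangle\ge H_1\sum_{x\ne0}\rho\,w^2,$$

where $\rho=1/k$ for $k\ge2$, and $\rho=1-1/H_1\ge0.84$ on $S_1$.

Now use $\rho w^2\ge2cVuw-c^2V^2u^2/\rho$, together with (7) and (8):

$$\sum_{x\ne0}\rho w^2\ge\big(2cJ(1)-0.3c^2\big)N+c^2\sum_{k_x\ge2}\frac{u^2}{k^3}.$$

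Table 1 gives $J(1)>0.65c$. Hence $\mathcal C_3(d)=H_1c^2=H_3(d)$ for $d=7,8$.

## 3. The Rellich constant for $d\ge9$

In this section $c=d(d-4)/4$.

### 3.1. Dimensions $d\ge11$

Let $u=u_j$ on points of type $(1^j)$ for $j=1,2,3$, and let $u=0$ elsewhere. With all other $u_j$ equal to zero,

$$\|Lu\|_2^2=\sum_{j=0}^42^j\binom dj\Big[\big(2du_j-ju_{j-1}-2(d-j)u_{j+1}\big)^2+ju_j^2\Big].$$

The choice $(1,0,0)$ has Rayleigh quotient $4d^2+6d-3$, which is less than $c^2$ for $d\ge13$. The choice $(25,5,1)$ has quotient below $349<c^2$ for $d=11$, and below $421<c^2$ for $d=12$.

### 3.2. A criterion for $d=9,10$

Put $\alpha=(d-4)/4$. Define $u(0)=0$, $u=3/4$ on $S_1$, and $u=k^{-\alpha}$ elsewhere. Set

$$E_0=(Lu(0))^2,\qquad E_k=\sum_{x\in S_k}\Big((Lu)^2-c^2\frac{u^2}{k^2}\Big).$$

Let $\omega_d$ be the area of the unit sphere in $\mathbb R^d$. We claim that

$$2c\,\omega_d+\sum_{k\ge0}E_k<0\quad\Longrightarrow\quad\mathcal C_2(d)<c^2. \tag{9}$$

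To see this, let $u_\varepsilon=k^{-\varepsilon}u$ off the origin and $u_\varepsilon(0)=0$. For $\varepsilon>0$, smooth cutoffs of $u_\varepsilon$ converge to it in both norms of the Rayleigh quotient. Taylor's formula gives, uniformly for small $\varepsilon\geq0$,

$$Lu_\varepsilon=(c_\varepsilon+O(1/k))\,u_\varepsilon/k,\qquad c_\varepsilon=c+4\varepsilon-4\varepsilon^2.$$

By dominated convergence, $\|Lu_\varepsilon\|_2^2-c_\varepsilon^2\|u_\varepsilon/k\|_2^2\to\sum E_k$. Comparison with an integral gives $\|u_\varepsilon/k\|_2^2=\omega_d/(4\varepsilon)+O(1)$. Hence

$$\|Lu_\varepsilon\|_2^2-c^2\|u_\varepsilon/k\|_2^2\longrightarrow 2c\,\omega_d+\sum_k E_k,$$

which proves (9).

**Table 2.** The second column lists, for $d=9$, each type, its number of points, and the value of $Lu$ to six decimals. The last two columns are upper bounds for $E_k$.

| $k$ | type: number, $Lu$ (for $d=9$) | $d=9$ | $d=10$ |
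|---|---|---|---|
| 0 | origin: 1, −13.5 | 182.3 | 225 |
| 1 | $(1)$: 18, 6.596052 | −498.3 | −1082 |
| 2 | $(1^2)$: 144, 2.254672 | −73.4 | −302 |
| 3 | $(1^3)$: 672, 0.856878 | −112.8 | −220 |
| 4 | $(1^4)$: 2016, 0.480078; $(2)$: 18, 0.227862 | −37.2 | −89 |
| 5 | $(1^5)$: 4032, 0.300030; $(2,1)$: 288, 0.188813 | −17.9 | −43 |
| 6 | $(1^6)$: 5376, 0.202480; $(2,1^2)$: 2016, 0.163914 | −20.1 | −33 |
| 7 | $(1^7)$: 4608, 0.144510; $(2,1^3)$: 8064, 0.127905 | −24.3 | −36 |
| 8 | $(1^8)$: 2304, 0.107597; $(2,1^4)$: 20160, 0.099418; $(2^2)$: 144, 0.091240 | −19.8 | −34 |
| 9 | $(1^9)$: 512, 0.082808; $(2,1^5)$: 32256, 0.078383; $(2^2,1)$: 2016, 0.073957; $(3)$: 18, 0.046928 | −11.0 | −24 |
| 10 | $(2,1^6)$: 32256, 0.062874; $(2^2,1^2)$: 12096, 0.060306; $(3,1)$: 288, 0.045981 | −6.5 | −14 |
| Sum | | −639.0 | −1652 |

Since $\omega_9=32\pi^4/105$ and $\omega_{10}=\pi^5/12$, we have $2c\,\omega_d<668$ for $d=9$ and $2c\,\omega_d<766$ for $d=10$. By (9), it suffices to prove

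$$\sum_{k\ge11}E_k<-33\quad(d=9),\qquad\sum_{k\ge11}E_k\le0\quad(d=10). \tag{10}$$

Individual lattice points contribute to these sums with both signs, so we average over spheres.

### 3.3. A fourth-moment bound on every lattice sphere

Write $p_i(x)=\sum_jx_j^{2i}$. A bar denotes the average over $S_k$.

**Lemma 5.** For $d\ge8$ and $k\ge1$,

$$\overline{p_2}\ge\frac{3k^2}{d+2}\Big(1-\frac{d-1}{6k}\Big).$$

*Proof.* Let $P=x_1^4-6x_1^2x_2^2+x_2^4$, a harmonic polynomial. We use the following classical facts; see [8], and [14] for the coefficients.

- The theta series of $P$ on $\mathbb Z^8$ is a cusp form of weight 8 on $\Gamma_0(4)$.
- That space is spanned by $f(z)$ and $f(2z)$, where $f=\eta(z)^8\eta(2z)^8=\sum a(n)e^{2\pi inz}$ is the newform of level 2.
- The coefficients $a(n)$ are multiplicative, and $a(2^j)=(-8)^j$. For odd primes, $a(p^{j+1})=a(p)a(p^j)-p^7a(p^{j-1})$.
- For $p=3,5,7,11,13$ we have $a(p)=12,-210,1016,1092,1382$. In general $|a(p)|\le2p^{7/2}$, by Deligne [4].

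The first two coefficients of the theta series are 4 and 32. It therefore equals $4f(z)+64f(2z)$, which means

$$\sum_{x\in\mathbb Z^8,\ |x|^2=n}P(x)=4(-1)^{n+1}a(n).$$

The facts above give $|a(p)|\le p^4/2$ for every prime. For odd $p$, put $t_j=a(p^j)/p^{4j}$, so that $t_{j+1}=t_1t_j-t_{j-1}/p$. Then $|t_2|\le1/3$, and by induction $|t_j|\le1/2$ for all $j\ge1$. Hence $|a(n)|\le n^4/2$ for $n\ge2$. Moreover $|a(n)|\le n^4/4$ if $n>2$ and $n\equiv2\pmod4$.

Jacobi's formula $r_8(n)=16\sum_{t\mid n}(-1)^{n+t}t^3$ gives

$$r_8(n)\ge14n^3,\qquad\text{and}\qquad r_8(n)\ge16n^3\ \text{ if }n\not\equiv2\pmod 4. \tag{11}$$

So the average of $P$ over $\{|x|^2=n\}\subset\mathbb Z^8$ is at least $-n/8$ for every $n$. (For $n\le2$ it is nonnegative.)

In $\mathbb Z^d$, condition on the last $d-8$ coordinates. The mean of $x_1^2+\dots+x_8^2$ is $8k/d$, so $\overline P\ge-k/d$. Finally, by symmetry,

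$$(d+2)\overline{p_2}-3k^2=\tfrac12d(d-1)\overline P.\qquad∎$$

### 3.4. Proof of (10)

Let $k\ge11$ and $z=1/k$, and recall that $\alpha\in\{5/4,3/2\}$. Expand $(k+1\pm2x_j)^{-\alpha}$ about $k+1$. This gives

$$\frac{Lu(x)}{c\,k^{-\alpha-1}}=A-T,\qquad T=\sum_{i\ge2}T_i,$$

where, with $(\alpha)_n$ the rising factorial,

$$A=\frac{2(1-(1+z)^{-\alpha})}{\alpha z}-(1+z)^{-\alpha-2},\qquad
T_i=\frac{2\cdot4^i(\alpha)_{2i}}{c\,(2i)!}\,\frac{k^{\alpha+1}p_i}{(k+1)^{\alpha+2i}}.$$

The power series of $A-1$ begins with $z$ and alternates with decreasing terms. In particular $A\ge1$. Also

$$T_2=\frac{(\alpha+2)(\alpha+3)}3\,\frac{p_2}{k^2}\,z(1+z)^{-\alpha-4}\le0.303.$$

Since $p_{i+1}\le kp_i$,

$$\frac{T_{i+1}}{T_i}\le\frac{4k}{(k+1)^2}\cdot\frac{(\alpha+4)(\alpha+5)}{30}<0.365,$$

and hence $T<1/2$. The Cauchy–Schwarz inequality $kp_3\ge p_2^2$ gives

$$T_3\ge\frac25\,\frac{(\alpha+4)(\alpha+5)}{(\alpha+2)(\alpha+3)}\,T_2^2\ge0.9\,T_2^2.$$

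Consequently $T^2=T_2^2+(T+T_2)(T-T_2)\le2(T-T_2)$. As $A\ge1$, it follows that $(A-T)^2\le A^2-2AT_2$.

This bound is linear in $p_2$, so Lemma 5 applies and yields

$$E_k\le c^2r_d(k)\,k^{-d/2}\big(A^2-2AU-1\big), \tag{12}$$

where

$$U=\frac{(\alpha+2)(\alpha+3)}{d+2}\,z\Big(1-\frac{d-1}6z\Big)(1+z)^{-\alpha-4}.$$

The polynomial bounds below follow by truncating the series of $A$ and of $(1+z)^{-\alpha-4}$ after the cubic term, and using $z\le1/11$.

**The case $d=10$.** Here

$$A-1\le z-4.95z^2+11.2z^3\le\tfrac{21}{16}z(1-7z+20z^2)\le U.$$

The middle inequality reduces to a quadratic with negative discriminant. Thus $A^2-1\le2A(A-1)\le2AU$, and $E_k\le0$.

**The case $d=9$.** Here

$$A\le1+z-4.46z^2+9.5z^3,\qquad 2U\ge2.511z-16.54z^2+45.7z^3.$$

Both $A$ and $A-2U$ are positive, so we may multiply their upper bounds:

$$A^2-2AU-1\le-0.511z+6.11z^2-7.8z^3\le-0.49z(1-11z).$$

The last step holds because $0.72^2<4\cdot0.021\cdot7.8$.

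To count lattice points, let $g(t)=(k-t^2)_+^3$. The Euler–Maclaurin formula gives

$$\Big|\sum_{n\in\mathbb Z}g(n)-\int g\Big|\le\frac1{12}\int|g''|<0.58k^{5/2}.$$

By (11), for $k\ge11$,

$$r_9(k)\ge14\Big(\frac{32}{35}k^{7/2}-0.58k^{5/2}\Big)\ge12k^{7/2}.$$

Now (12) gives

$$\sum_{k\ge11}E_k\le-12\cdot0.49\cdot\Big(\frac{45}4\Big)^2\sum_{k\ge11}\frac{k-11}{k^3}<-33,$$

since the last sum equals $0.04539\ldots$. This proves (10). Hence $\mathcal C_2(d)<c^2$ for all $d\ge9$.

### 3.5. Existence of optimizers

Fix $d\ge9$. Use (2) and (3) with $m=1$, $V=1/k$ and the unmodified field. The proof of Lemma 4 applies in every dimension. Completing the square as in §2.3, we find a constant $K$ such that

$$\|Lw\|_2^2\ge\sum_{x\ne0}(c^2-K/k)\,w^2/k^2.$$

Take a minimizing sequence with $\|u_n/k\|_2=1$. Pass to a subsequence converging weakly to some $u_*$, and put $w_n=u_n-u_*$. Then $w_n\to0$ pointwise. Therefore

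$$\mathcal C_2+o(1)=\|Lu_*\|_2^2+\|Lw_n\|_2^2\ge\mathcal C_2\|u_*/k\|_2^2+c^2\|w_n/k\|_2^2+o(1).$$

The two weighted norms squared add up to $1+o(1)$, and $c^2>\mathcal C_2$. So $\|w_n/k\|_2\to0$ and $u_*$ is an optimizer. This completes the proof of Theorem 1. ∎

## 4. All orders in high dimension

### 4.1. The unit sphere

**Lemma 6.** For $1\le\ell<d/2$, the number $\Lambda_\ell(d)$ is the best constant in

$$\langle u,L^\ell u\rangle\ge\Lambda\sum_{S_1}u^2,\qquad u\in\mathcal D.$$

Moreover $\Lambda_\ell(d)\le(2d)^\ell/(1+\ell^2/(8d))$.

*Proof.* Take expectations with respect to the probability density $\sigma^{-\ell}/G_\ell$ on $\mathbb T^d$. For $f$ supported on $S_1$, Hilbert space duality gives

$$\sup_{u\in\mathcal D}\frac{|\langle f,u\rangle|^2}{\langle u,L^\ell u\rangle}=\min_{a}\int|\hat f-a|^2\sigma^{-\ell}=G_\ell\operatorname{Var}\hat f.$$

So the reciprocal of the best constant is $G_\ell$ times the largest eigenvalue of the covariance matrix of the functions $\sqrt2\cos\xi_j$ and $\sqrt2\sin\xi_j$.

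Put $w_j=1-\cos\xi_j$, $w=\sum w_j=\sigma/2$ and $g=|\nabla w|^2=2w-\sum w_j^2$. By symmetry the eigenvalues are

$$\lambda_0=\frac2d\operatorname{Var}w,\qquad
\lambda_1=\lambda_0-2d\operatorname{Cov}(w_1,w_2),\qquad
\lambda_2=\frac2d\mathbb Eg.$$

We have $G_\ell\lambda_0=1/\Lambda_\ell(d)$, so we must show that $\lambda_0$ is the largest.

The formula $\Gamma(\ell)w^{-\ell}=\int_0^\infty z^{\ell-1}e^{-zw}\,dz$ shows that our measure is a mixture of laws with independent, identically distributed coordinates. Hence $\operatorname{Cov}(w_1,w_2)\ge0$, and $\lambda_1\le\lambda_0$.

Next, integrate $\operatorname{div}(w^{-j}\nabla w)$ for $j=\ell-1$ and $j=\ell$. There is no boundary term at the origin because $d>2\ell$. Since $\operatorname{div}\nabla w=d-w$, we get

$$\mathbb E[w(d-w)]=(\ell-1)\mathbb Eg,\qquad d-\mathbb Ew=\ell\,\mathbb E[g/w].$$

Therefore

$$\operatorname{Var}w-\mathbb Eg=\ell\,\big(\varphi(\ell+1)-\varphi(\ell)\big)\,\mathbb Ew,\qquad
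\varphi(j)=\frac{\int gw^{-j}}{\int w^{1-j}}.$$

The number $\varphi(j)$ is the average of

$$\psi(z)=2-\frac{\int w_1^2e^{-zw_1}}{\int w_1e^{-zw_1}}$$

with respect to the weight $z^{j-1}\big(\int we^{-zw}\big)\,dz$. The function $\psi$ is increasing, because its derivative is a variance. Chebyshev's integral inequality gives $\varphi(\ell+1)\ge\varphi(\ell)$. Hence $\lambda_2\le\lambda_0$.

Finally, put $X=d^{-1}\sum\cos\xi_j$ and expand $(1-X)^{-\ell}$ in powers of $X$. The odd terms integrate to zero and the even terms are nonnegative. Thus

$$\frac{(2d)^\ell}{\Lambda_\ell(d)}\ge(2d)^\ell G_\ell\lambda_2=\int2\sin^2\xi_1\,(1-X)^{-\ell}\ge1+\frac{\ell(\ell+1)(2d-1)}{8d^2}.\qquad∎$$

**End of the proof of Theorem 2.** By Lemma 6, $\mathcal C_\ell(d)\le\Lambda_\ell(d)<(2d)^\ell$. So it suffices to show $H_\ell(d)\ge(2d)^\ell$ for $d\ge20$.

The ratio $H_\ell(d)/(2d)^\ell$ increases in $d>2\ell$, factor by factor. Direct evaluation shows that it exceeds 1 for $d=20$ with $\ell\le9$, and for $(\ell,d)=(10,21)$. Passing from $(\ell,2\ell+1)$ to $(\ell+1,2\ell+3)$ multiplies it by at least $(2\ell+\frac12)^2/(e(4\ell+6))$. This exceeds 1 for $\ell\ge10$. ∎

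### 4.2. The rest of the lattice

**Lemma 7.** There is $d_0$ such that, for $d\ge d_0$ and all integers $1\le\ell<d/2$,

$$L^\ell\ge(3d)^\ell\,\mathbf 1_{k\ge2}\,k^{-\ell}$$

as operators on $\ell^2(\mathbb Z^d)$.

*Proof.* Put $s=(d-1)/2\ge\ell$. The function $t\mapsto t^{\ell/s}$ is operator monotone (Löwner–Heinz). So it suffices to prove the inequality with $s$ in place of $\ell$. We need two distribution bounds.

*Frequency bound.* We first show that

$$h(z):=ze^{-2z}I_0(z)^2\le e^{-3/2}\qquad(z>0),$$

where $I_n$ denotes the modified Bessel function. For $z\le1$ this follows from $I_0(z)\le e^{z^2/4}$.

For $z\ge1$, let $r=I_1/I_0$ and $\chi=1-1/(2z)-r$, so that $h'/h=-2\chi$. We have $\chi(1)>0$ because $r<z/2$. The equation $r'=1-r/z-r^2$ gives $\chi'=1/(4z^2)>0$ at any zero of $\chi$. So $\chi$ has no first zero, and $h$ decreases on $[1,\infty)$.

Markov's inequality gives $|\{\sigma\le t\}|\le e^{zt/2}(e^{-z}I_0(z))^d$. Choosing $z=d/t$, we obtain

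$$|\{\sigma\le t\}|\le\Big(\frac{t}{\sqrt e\,d}\Big)^{d/2}. \tag{13}$$

*Counting bound.* For large $d$ and all $R\ge2$,

$$\#\{x:k_x\le R\}\le(0.54R)^{d/2}. \tag{14}$$

For $R\le6$ the count is at most $(2d+1)^6$, which is at most $1.08^{d/2}$ for large $d$. For $R\ge6$ it is at most $e^{aR}(1+\sqrt{\pi/a})^d$ for any $a>0$. With $a=d/(2R)$ this equals

$$\big[eR\,(R^{-1/2}+\sqrt{2\pi/d})^2\big]^{d/2},$$

and $e/6<0.54$.

*Splitting.* We combine these bounds by a frequency splitting in the manner of Chemin–Xu [2]. Put

$$W=\mathbf 1_{k\ge2}k^{-s},\quad a=0.54^s,\quad b=(\sqrt e\,d)^{-s},\quad\eta=\frac1{2(d-1)},\quad\nu=1+2\eta.$$

Bounds (13) and (14) say that $|\{\sigma^s\le t\}|\le(bt)^\nu$ and $\#\{W>abt\}\le(bt)^{-\nu}$.

Write $u=u_t+u^t$, where $\widehat{u_t}=\hat u\,\mathbf 1_{\sigma^s\le t}$. By Cauchy–Schwarz,

$$\|u_t\|_\infty^2\le\frac\nu\eta\,b^\nu t^\eta\int_{\sigma^s\le t}\sigma^{s(1+\eta)}|\hat u|^2.$$

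The layer-cake formula and Fubini's theorem now give

$$\sum W|u|^2\le2ab\int_0^\infty\Big(\|u^t\|_2^2+(bt)^{-\nu}\|u_t\|_\infty^2\Big)dt
\le2ab\Big(1+\frac\nu{\eta^2}\Big)\langle u,L^su\rangle.$$

The constant is at most $8d^2\big(0.54/(\sqrt e\,d)\big)^s$. Since $3\cdot0.54<\sqrt e$, this is at most $(3d)^{-s}$ for large $d$. ∎

### 4.3. Proof of Theorem 3

Splitting the weighted sum into $S_1$ and its complement, Lemmas 6 and 7 give

$$\frac1{\Lambda_\ell}\le\frac1{\mathcal C_\ell}\le\frac1{\Lambda_\ell}+(3d)^{-\ell}\le\frac{1+(2/3)^\ell}{\Lambda_\ell}.$$

For each fixed $\ell$, we have $\mathcal C_\ell\le\Lambda_\ell\le(2d)^\ell$ and $\mathcal C_\ell\sim(2d)^\ell$ by [6, 7]. Together with the displayed bound for large $\ell$, this shows that $\mathcal C_\ell/\Lambda_\ell\to1$ uniformly.

If $\ell/\sqrt d\to\infty$, the last assertion of the theorem follows from Lemma 6. Suppose instead that $\ell/\sqrt d\to\tau<\infty$, and put $Z=\sqrt{2/d}\,\sum_j\cos\xi_j$. Then

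$$\frac{(2d)^\ell}{\Lambda_\ell}=\min_a\int(Z-a)^2\Big(1-\frac Z{\sqrt{2d}}\Big)^{-\ell}.$$

Under the normalized measure on $\mathbb T^d$, the variable $Z$ is uniformly subgaussian and converges in law to a standard Gaussian $\mathcal N$. On $\{\sigma\ge d\}$ the last factor is at most $e^{K|Z|}$, with $K$ independent of $d$. By (13), the set $\{\sigma<d\}$ contributes $O(d\,2^\ell e^{-d/4})=o(1)$ to the weighted moments of $Z$ of orders $0,1,2$. These moments therefore converge, and

$$\frac{(2d)^\ell}{\Lambda_\ell}\longrightarrow\min_a\mathbb E\big[(\mathcal N-a)^2e^{\tau\mathcal N/\sqrt2}\big]=e^{\tau^2/4}.\qquad∎$$

**Remark.** Lemma 7 also quantifies the localization suggested in [6], uniformly in the order. Let $d\ge d_0$, and suppose the Rayleigh quotient of $u$ is at most $(1+\varepsilon)\mathcal C_\ell(d)$. Then at most a fraction $(1+\varepsilon)(2/3)^\ell$ of $\sum u^2|x|^{-2\ell}$ lies off the unit sphere.
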